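\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,paralist}
\usepackage[text={16.5cm,24.2cm},centering]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Lag}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Vect}{\mathrm{Vect}_\C}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\car}{\mathrm{car}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
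\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE Twisted Dijkgraaf-Witten TQFT with defects in every dimension}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Faria Martins and Meusburger constructed untwisted 3d Dijkgraaf-Witten theory with defects as a symmetric monoidal functor. We construct the twisted theory, in every dimension and with arbitrary homotopy finite spaces in place of finite groups. The stratifications need be neither framed nor saturated, and the underlying spaces may be arbitrary compact polyhedra. The resulting TQFT restricts to that of Faria Martins and Meusburger, obeys a gluing law for corners of all codimensions, and extends to a symmetric monoidal 2-functor into 2-vector spaces. Its line and point defects are complete: every object or vector that the theory assigns to a link is realised by a defect. The main tool is the use of piecewise linear cochains, for which the classical action is strictly additive. For finite groupoids we obtain an explicit state sum.
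\end{abstract}

\section{Introduction}

\textbf{Context}\\
Dijkgraaf-Witten theory \cite{DW} is the gauge theory of a finite group $G$ whose action is given by a cocycle on $BG$. Freed and Quinn \cite{FQ} constructed it as a topological quantum field theory (TQFT), and Quinn \cite{Q} replaced $BG$ by any homotopy finite space. Once-extended versions without defects are due to Morton \cite{Mo} and to M\"uller and Woike \cite{MuW} for finite groups with a cocycle, and to Faria Martins and Porter \cite{FMP} for homotopy finite spaces without a cocycle. A fully extended version was outlined by Freed, Hopkins, Lurie and Teleman \cite{FHLT}.

A defect TQFT is a symmetric monoidal functor on cobordisms with labelled strata, see Carqueville, Runkel and Schaumann \cite{CRS}. Fuchs, Schweigert and Valentino \cite{FSV} described boundaries and surface defects of twisted 3d Dijkgraaf-Witten theory by relative bundles and computed the categories of Wilson lines. Lee and Yetter \cite{LY} studied state sums of Dijkgraaf-Witten type on certain stratified manifolds. Three-dimensional state sums with defects of all codimensions were constructed from spherical fusion categories by Meusburger \cite{M} and by Carqueville and M\"uller \cite{CM}, and Kinnear and Runkel \cite{KR} treat defects in skein theory. In general dimension, Freed, Moore and Teleman \cite[Appendix A]{FMT} proposed to describe defects by maps of homotopy finite spaces with trivialised cocycles. They discuss classes of such defects, but do not construct a functor on stratified cobordisms. An approach to defects through the cobordism hypothesis is studied by Stewart \cite{St}.

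\medskip
\noindent\textbf{Motivation}\\
The closest work to ours is that of Faria Martins and Meusburger \cite{FMM}. Their main result \cite[Theorem 6.8]{FMM} is a gauge theoretical construction of a defect TQFT $\Cob_3^{\mathrm{def}}\to\Vect$, which has since been applied by Steffen and Schweigert \cite{SS}. It is subject to the following restrictions:
\begin{compactitem}
\item all cocycles are trivial,
\item the dimension is three and the targets are finite action groupoids,
\item the stratifications are saturated and the defect lines are framed,
\item the TQFT is not extended.
\end{compactitem}
They leave the twisted case open, and they also leave open whether their construction extends to loops with non-trivial bundles of local strata \cite[Sections 1 and 4]{FMM}. This article removes all four restrictions.

\medskip
\noindent\textbf{Twisted Dijkgraaf-Witten TQFT with defects}\\
On a stratified manifold, our defect data assigns a homotopy finite space to each stratum, with maps to the spaces of the adjacent strata of higher dimension. On these spaces live
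\begin{compactitem}
\item for strata of dimension $k\geq 2$: $k$-cochains,
\item for strata of dimension $1$: projective representations,
\item for strata of dimension $0$: intertwiners.
\end{compactitem}
The coboundary of each cochain, and the multiplier of each projective representation, is a signed sum of the cochains on the adjacent strata of the next dimension. In dimension three this includes all bimodule categories, bimodule functors and bimodule natural transformations over the categories $\mathrm{Vec}_G^\omega$.

\medskip
\noindent\textbf{Main results}\\
We define a category $\Cob^\tw$ of cobordisms between polyhedra with twisted defect data and prove the following.

\begin{theorem*}
There is a symmetric monoidal functor $\ZZ:\Cob^\tw\to\Vect$ with the following properties.
\begin{compactenum}
\item For every $n\geq2$ it defines a defect TQFT on stratified $n$-manifolds, with arbitrary cocycles and homotopy finite targets and without framing or saturation conditions (Theorem \ref{th:tqft}, Corollary \ref{cor:strat}).
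\item It obeys a gluing law for corners of all codimensions and extends to a symmetric monoidal 2-functor into 2-vector spaces (Theorems \ref{th:glue} and \ref{th:ext}).
\item Every object of the category assigned to the link of a line is realised by a line defect, and every vector of the space assigned to the link of a point by a point defect (Theorem \ref{th:complete}).
\item Its restriction to $\Cob_3^{\mathrm{def}}$ is monoidally isomorphic to the TQFT of \cite{FMM} (Theorem \ref{th:compare}).
\end{compactenum}
\end{theorem*}

For $n=3$ and finite groups, the existence of a non-extended defect TQFT with twisted labels also follows from \cite{CM}. To our knowledge the gauge theoretical construction is new in that case, and the theorem is new in the stated generality. It has three limits. We do not construct a functor of $(\infty,n)$-categories. We claim completeness only for lines, for points and, when $n=3$, for surfaces between finite groups. We do not compare $\ZZ$ with the state sums of \cite{M,CM}.

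\medskip
\noindent\textbf{Construction of the defect TQFT}\\
Integrating a singular cocycle requires a choice of fundamental chain. On a stratified manifold with corners, such choices would have to be made and compared for all strata at once. We avoid this by using the piecewise linear chains familiar from intersection homology \cite{GM}. Each oriented cell is then a canonical chain, equal to the sum of the cells of any subdivision. The cochains on all strata form a single element of a cochain complex, the Lagrangian, and integration is a cochain map from this complex to the cochains on the space of gauge configurations. Gauge invariance follows from this fact.

As in \cite{FMM}, gauge configurations are compatible families of maps indexed by the pieces of the space, and lines and points are evaluated by contracting a graph. The quantisation step is the finite path integral of \cite{FQ,Q,FHLT}, see also \cite{Ha,SW,FMP}. The description of state spaces as fields modulo relations, and the form of the gluing law, are modelled on Morrison and Walker \cite{MW}.

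\medskip
\noindent\textbf{Applications and examples}\\
For finite groupoids we derive a state sum in every dimension, and we answer the question of \cite{FMM} on unframed loops. We compute the electromagnetic duality wall between higher gauge theories, and an invariant of unframed loops that specialises to the higher Frobenius-Schur indicators.

\medskip
\noindent\textbf{Structure of the article}\\
Section \ref{sec:pl} treats twisted local systems and finite integration. Section \ref{sec:cob} defines the cobordism categories, Section \ref{sec:class} the classical theory and Section \ref{sec:tqft} the TQFT. Section \ref{sec:strat} specialises to stratified manifolds and finite groupoids, and Section \ref{sec:ex} gives the examples. The appendix converts simplicial cochains into piecewise linear ones.

\section{PL spaces and twisted local systems}\label{sec:pl}

\subsection{PL spaces and their cochains}

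All polyhedra are compact, all maps between them are piecewise linear (PL) \cite{RS}, and $I=[0,1]$. The group $C_k(P)$ of \textbf{PL chains} of a polyhedron $P$ is the colimit of the simplicial chain groups of its triangulations under subdivision. Equivalently, it is the colimit of the groups $H_k(A,B)$ over subpolyhedra $B\subset A\subset P$ with $\dim A\leq k$ and $\dim B<k$. The second description shows that $C_\bullet$ is a functor and has natural cross products that obey the Leibniz rule. We use two properties throughout.
\begin{compactitem}
\item[(P1)] An oriented $k$-ball in $P$ is a chain, equal to the sum of the $k$-cells of any subdivision.
\item[(P2)] A map that factors through a polyhedron of dimension $<k$ sends all $k$-chains to zero.
\end{compactitem}

\begin{definition}
A \textbf{PL space} is a contravariant functor $F$ from polyhedra to sets such that $F(\emptyset)$ is a point and $F(P\cup Q)=F(P)\times_{F(P\cap Q)}F(Q)$. Elements of $F(P)$ are written as maps $P\to F$. A natural transformation $F\to B$ of PL spaces is a \textbf{fibration} if it has the right lifting property for all inclusions $Q\subset P$ of polyhedra that are homotopy equivalences.
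\end{definition}

Limits of PL spaces are PL spaces, and so is $F^Q=F(-\times Q)$. If $Q\subset P$ is a homotopy equivalence, there is a PL retraction $P\to Q$ by relative simplicial approximation. Applying this to $P\times Q'\cup Q\times P'\subset P\times P'$ shows that $F^{P'}\to F^{Q'}$ is a fibration for every inclusion $Q'\subset P'$. In particular $F$ fibres over the point.

It follows that $F(\Delta^\bullet)$ is a Kan complex, and fibrations induce Kan fibrations. We define homotopy groups and weak equivalences through this complex. We call $F$ \textbf{homotopy finite} if $\pi_0(F)$ and all $\pi_k(F,x)$ are finite and the latter vanish for large $k$. We use two standard facts about Kan complexes \cite{GJ}.
\begin{compactitem}
\item[(K1)] A pullback of homotopy finite complexes along a fibration is homotopy finite.
\item[(K2)] Pullbacks along fibrations are invariant under weak equivalences of the three terms.
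\end{compactitem}
If $F$ is homotopy finite, then so is every $F^Q$. Indeed, $F^\sigma\simeq F$ for a ball $\sigma$, and attaching $\sigma$ to $Q$ gives $F^{Q\cup\sigma}=F^Q\times_{F^{\partial\sigma}}F^\sigma$. So (K1) applies, by induction on the dimension and the number of cells.

We write cochains additively, with values in $\C/\Z$, and put $\ee(z)=\exp(2\pi i z)$.

\begin{definition}
A \textbf{$k$-cochain} $a\in C^k(F)$ assigns to each $f:P\to F$ a homomorphism $C_k(P)\to\C/\Z$, $c\mapsto\int_cf^*a$, such that $\int_c(fg)^*a=\int_{g_*c}f^*a$ for all maps $g:P'\to P$. Its coboundary is given by $\int_cf^*\delta a=\int_{\partial c}f^*a$.
\end{definition}

\subsection{Twisted local systems}

Let $\alpha$ be a 2-cocycle on $F$. We define a linear category $\A(F,\alpha)$ whose objects are the points of $F$. Its morphisms are spanned by the paths $I\to F$, subject to the relation
\begin{equation}\label{eq:rel}
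h(1,\cdot)=\ee\Big(\int_{I\times I}h^*\alpha\Big)\,h(0,\cdot)
\end{equation}
for each homotopy $h:I\times I\to F$ with fixed endpoints. Composition is concatenation. By (P2), a homotopy that factors through an interval contributes no phase. Hence composition is well defined, associative and unital, and the reverse of a path is its inverse.

\begin{definition}
A \textbf{local system with curvature $\alpha$} is a linear functor $V:\A(F,\alpha)\to\Vect$ into finite-dimensional vector spaces. It is \textbf{flat} if $\alpha=0$. We denote the category of these functors by $\Loc(F,\alpha)$.
\end{definition}

Local systems can be pulled back. Curvatures add under tensor products and change sign under duals. A morphism $V\to W$ is a parallel section of the flat system $\Hom(V,W)$. A 1-cochain $a$ defines a local system $\C_a$ of curvature $\delta a$, with stalks $\C$ and transport $\gamma\mapsto\ee(\int_I\gamma^*a)$.

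For $V\in\Loc(F,\alpha)$ and an arbitrary map $h:I\times I\to F$ one has
\begin{equation}\label{eq:square}
V(h(1,\cdot))\,V(h(\cdot,0))=\ee\Big(\int_{I\times I}h^*\alpha\Big)\,V(h(\cdot,1))\,V(h(0,\cdot)).
\end{equation}
To see this, compose $h$ with a homotopy in $I\times I$ between the two boundary paths. The 2-chain of this homotopy has the same boundary as $I\times I$ and hence equals it.

Reversal of paths and projection to the factors define isomorphisms
\begin{equation}\label{eq:prod}
\A(F,-\alpha)\cong\A(F,\alpha)^{op},\qquad \A(F\times F',\alpha+\alpha')\cong\A(F,\alpha)\otimes\A(F',\alpha').
\end{equation}
The inverse of the second traverses $\gamma$ in $F$ and $\gamma'$ in $F'$ one after the other. The order is irrelevant, because $\alpha+\alpha'$ vanishes on the square $\gamma\times\gamma'$ by (P2).

\begin{lemma}\label{lem:ss}
If $F$ is homotopy finite, $\Loc(F,\alpha)$ is the category of finite-dimensional modules over a finite-dimensional semisimple algebra.
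\end{lemma}
\begin{proof}
Choose a point $x$ in each component and take the product of the endomorphism algebras of these points. Each factor is spanned by representatives of $\pi_1(F,x)$, and it may be zero. The space of morphisms $V\to W$ is $\prod_x\Hom_\C(V_x,W_x)^{\pi_1(F,x)}$, which is exact in $W$. So all finite-dimensional modules are projective.
\end{proof}

\subsection{Pushforward and finite integration}

In this subsection $p:F\to B$ is a fibration of homotopy finite PL spaces with fibres $F_b$. For a flat system $V$ on $F$, let $H(F;V)$ be its space of \textbf{coinvariants}. It is spanned by symbols $[x,v]$, linear in $v\in V_x$, subject to $[\gamma(0),v]=[\gamma(1),V(\gamma)v]$ for all paths $\gamma$. It is finite-dimensional and invariant under weak equivalences, and $H(F\times F';V\otimes V')=H(F;V)\otimes H(F';V')$.

\begin{lemma}\label{lem:push}
Let $\beta$ be a 2-cocycle on $B$. The functor $p^*:\Loc(B,\beta)\to\Loc(F,p^*\beta)$ has a left adjoint $p_!$ with $(p_!V)_b=H(F_b;V)$. The transport along a path $\gamma$ sends $[x,v]$ to $[\eta(1),V(\eta)v]$ for any lift $\eta$ of $\gamma$ that starts at $x$.
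\end{lemma}
\begin{proof}
By (P2), $V$ is flat on the fibres. Let $\eta_0,\eta_1$ be paths in $F$, let $h$ be a homotopy with fixed endpoints from $p\eta_0$ to $p\eta_1$, and let $\kappa$ be a path in a fibre from $\eta_0(0)$ to $\eta_1(0)$. Lift $h$ with these three paths as three of its sides. The fourth side lies in a fibre, so \eqref{eq:square} gives
$$[\eta_1(1),V(\eta_1)V(\kappa)v]=\ee\Big(\int_{I\times I}h^*\beta\Big)\,[\eta_0(1),V(\eta_0)v].$$
For a constant homotopy this says that the transport is well defined, and in general it is relation \eqref{eq:rel}. Lifts can be concatenated, so $p_!V$ is a local system. The maps $v\mapsto[x,v]$ form a morphism $V\to p^*p_!V$. Any morphism $f:V\to p^*W$ factors uniquely through it, by $[x,v]\mapsto f_x(v)$.
\end{proof}

In particular, $[b,[x,v]]\mapsto[x,v]$ is an isomorphism $q_!p_!V\to(qp)_!V$ for composable fibrations.

For a function $u$ from $\pi_0(F)$ to a complex vector space we set
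$$\int_Fu=\sum_{[x]\in\pi_0(F)}u(x)\prod_{k\geq1}|\pi_k(F,x)|^{(-1)^k}.$$

\begin{lemma}\label{lem:int}$\quad$
\begin{compactenum}
\item If $U$ is a flat system on $B$ and $u$ a parallel section of $p^*U$, then $b\mapsto\int_{F_b}u$ is a parallel section of $U$.
\item For every function $u$ on $\pi_0(F)$ one has $\int_Fu=\int_{b\in B}\int_{F_b}u$.
\end{compactenum}
\end{lemma}
\begin{proof}
1.~Pull $F$ and $U$ back along a path $\gamma$ in $B$ and trivialise $\gamma^*U$. Then $u$ becomes a function on $\pi_0(\gamma^*F)$, and the inclusions of the two end fibres into $\gamma^*F$ are weak equivalences.

2.~This is the multiplicativity of homotopy cardinality \cite[Lecture 4]{Q}. By linearity we may assume that $F$ and $B$ are connected and $u=1$. For each $x\in F_b$ the exact homotopy sequence ends with $\pi_1(F,x)\to\pi_1(B,b)\to\pi_0(F_b)\to\ast$. The alternating product of its orders gives
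$$\int_F1=|\pi_0(F_b)|\cdot\prod_{k\geq1}|\pi_k(F_b,x)|^{(-1)^k}\cdot\int_B1.$$
Averaging over $[x]\in\pi_0(F_b)$ proves the claim.
\end{proof}

\section{Defect cobordism categories for the twisted theory}\label{sec:cob}

We attach defect data to cells and identify data that differ by subdivision. Stratified manifolds enter in Section \ref{sec:strat}, where the data is constant along strata.

\subsection{Target systems and Lagrangians}

A \textbf{cell decomposition} of a polyhedron $X$ is a finite regular CW decomposition whose closed cells are PL balls in $X$. Cells are closed and ordered by inclusion. We orient all cells, with vertices positive, and write $[\tau:\sigma]$ for the incidence numbers. Finitely many decompositions have a common subdivision, and we always choose decompositions in which the subpolyhedra under discussion are subcomplexes. The carrier $\car(\sigma')$ of a cell of a subdivision is the smallest old cell that contains it.

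\begin{definition}
A \textbf{target system} on $X$ is a functor $D$ from the poset of cells to homotopy finite PL spaces, with maps $D_{\sigma\tau}:D_\sigma\to D_\tau$ for $\sigma\leq\tau$. A \textbf{Lagrangian of degree $m$} is a formal sum
$$\omega=\sum_{\dim\sigma+m\geq2}\sigma\otimes\omega_\sigma,\qquad\omega_\sigma\in C^{\dim\sigma+m}(D_\sigma).$$
On the group $\Lag^m(X)$ of these sums we define
$$\delta(\sigma\otimes a)=\sigma\otimes\delta a,\qquad\partial(\tau\otimes a)=\sum_\sigma[\tau:\sigma]\,\sigma\otimes D_{\sigma\tau}^*a,\qquad\dd=\delta+(-1)^m\partial:\Lag^m(X)\to\Lag^{m+1}(X).$$
\end{definition}

The maps $\delta$ and $\partial$ commute and square to zero, so $\dd^2=0$. For $X'\subset X$, the complex $\Lag^\bullet(X')$ is a subcomplex of $\Lag^\bullet(X)$. On a subdivision we put $D_{\sigma'}=D_{\car(\sigma')}$ and replace each cell in a Lagrangian by the sum of its top-dimensional pieces. This commutes with $\dd$, because the interior faces of the pieces cancel.

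We give $I\times X$ the product cells and the target system pulled back from $X$. The Leibniz rule yields
\begin{equation}\label{eq:cyl}
\dd(I\times\omega)=I\times\dd\omega+(-1)^{m-1}(1\times\omega-0\times\omega)\qquad\text{for }\omega\in\Lag^m(X).
\end{equation}

\subsection{Defect polyhedra}

In an $n$-dimensional theory, the following three notions play the roles of manifolds of dimension $n-2$, $n-1$ and $n$. All polyhedra carry target systems, and embeddings come with identifications of them.

\begin{definition}\label{def:poly}$\quad$
\begin{compactenum}
\item A \textbf{corner} is a polyhedron $N$ with a Lagrangian $\omega_N\in\Lag^2(N)$ such that $\dd\omega_N=0$.
\item A \textbf{slice} with boundary $N$ is a polyhedron $\Sigma\supset N$ with a Lagrangian $\omega_\Sigma\in\Lag^1(\Sigma)$ and a set of marked vertices $x\notin N$, labelled with 2-cocycles $\alpha_x$ and local systems $\rho_x\in\Loc(D_x,\alpha_x)$, such that
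\begin{equation}\label{eq:slice}
\dd\omega_\Sigma+\sum_xx\otimes\alpha_x=\omega_N.
\end{equation}
It is \textbf{closed} if $N=\emptyset$.
\item Let $\Sigma_0,\Sigma_1$ be slices with boundary $N$ and labels $\rho_x^0,\rho_x^1$. A \textbf{cobordism} $M:\Sigma_0\to\Sigma_1$ is a polyhedron with embeddings of $\Sigma_0$ and $\Sigma_1$ that agree on $N$, together with
\begin{compactitem}
\item a Lagrangian $\omega_M\in\Lag^0(M)$,
\item a set of oriented \textbf{defect edges} $\ell\not\subset\Sigma_0\cup\Sigma_1$, with 2-cocycles $\alpha_\ell$ and $\rho_\ell\in\Loc(D_\ell,\alpha_\ell)$,
\item for each vertex $x$ a morphism of local systems on $D_x$
$$t_x:\ \rho_x^0\otimes\bigotimes_{\ell\text{ ends at }x}D_{x\ell}^*\rho_\ell\ \longrightarrow\ \rho_x^1\otimes\bigotimes_{\ell\text{ starts at }x}D_{x\ell}^*\rho_\ell,$$
\end{compactitem}
where $\rho_x^i=\C$ if $x$ is not a marked vertex of $\Sigma_i$. We require
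\begin{equation}\label{eq:cob}
\dd\omega_M+\sum_\ell\ell\otimes\alpha_\ell=\omega_{\Sigma_1}-\omega_{\Sigma_0}.
\end{equation}
\end{compactenum}
\end{definition}

Applying $\dd$ to \eqref{eq:cob} and using \eqref{eq:slice} shows that the source and target of $t_x$ have the same curvature.

Under subdivision, the pieces of a defect edge inherit its label and all new vertices receive identities. We identify defect polyhedra with their subdivisions. We also allow reversing a defect edge while dualising its label, which moves the corresponding tensor factors to the other side of the maps $t_x$. An \textbf{isomorphism} is a homeomorphism, cellular for suitable subdivisions, with isomorphisms of the target systems and local systems that preserve all other data. Isomorphisms of cobordisms must commute with the embeddings of $\Sigma_0$ and $\Sigma_1$.

The \textbf{composite} of $M:\Sigma_0\to\Sigma_1$ and $M':\Sigma_1\to\Sigma_2$ is $M\cup_{\Sigma_1}M'$. It carries the Lagrangian $\omega_M+\omega_{M'}$ and the defect edges of both pieces. At a vertex of $\Sigma_1$ one composes $t_x$ and $t'_x$ along the factor $\rho_x^1$. Equation \eqref{eq:cob} for the composite is the sum of the equations for the pieces.

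For a corner $N$, let $\overline N$ be the corner with Lagrangian $-\omega_N$. By \eqref{eq:cyl}, the Lagrangian $-I\times\omega_N$ makes $I\times N$ a slice with boundary $\overline N\amalg N$. For a slice $\Sigma$ with boundary $N$, the union $\Sigma^+=\Sigma\cup_{0\times N}I\times N$ is therefore a slice with boundary $1\times N=N$. A \textbf{square} from $\Sigma_0$ to $\Sigma_1$ is a cobordism $\Sigma_0^+\to\Sigma_1$. For closed slices, squares are just cobordisms.

The \textbf{cylinder} $I\times\Sigma$ carries the Lagrangian $I\times\omega_\Sigma$, the defect edges $I\times x$ with labels $\rho_x$, and identities at the vertices. By \eqref{eq:cyl} and \eqref{eq:slice} it is a square from $\Sigma$ to $\Sigma$. Changing the outgoing embedding by an isomorphism of slices gives the \textbf{mapping cylinder} of that isomorphism.

\subsection{The cobordism category and its extension}

\begin{definition}
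The \textbf{twisted defect cobordism category} $\Cob^\tw$ has closed slices as objects. Its morphisms $\Sigma_0\to\Sigma_1$ are the isomorphism classes of cobordisms of the form $(I\times\Sigma_1)\circ M\circ(I\times\Sigma_0)$. Its symmetric monoidal structure is the disjoint union, with mapping cylinders as constraints.
\end{definition}

The cylinders are the identities, since a composite of two cylinders is isomorphic to a cylinder.

For the extended theory we follow the usual construction for manifolds with corners, cf.~\cite{SP}, in the language of double categories \cite{HS}. A \textbf{collar} of a slice is the germ of an identification of a neighbourhood of its boundary with $I\times N$. A square between slices with collars is \textbf{collared} if it has product neighbourhoods of $\Sigma_0$, $\Sigma_1$ and $I\times N$, carrying the data of the corresponding parts of cylinders, that agree on their overlaps and extend the given collars.

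\begin{definition}\label{def:double}
The symmetric monoidal double category $\mathbb C\mathrm{ob}^\tw$ has
\begin{compactitem}
\item corners as objects and their isomorphisms as tight 1-cells,
\item slices with boundary $\overline N_0\amalg N_1$ and a collar as loose 1-cells $N_0\to N_1$,
\item isomorphism classes of collared squares as 2-cells, where the boundaries of the two slices are identified by the given tight 1-cells.
\end{compactitem}
Loose composition glues slices along $N_1$ and squares along $I\times N_1$, and has units $I\times N$. Tight composition glues squares along a slice and rescales $[0,2]\times N$. We denote the underlying bicategory by $\Cob^\tw_{\mathrm{ext}}$.
\end{definition}

The unit constraints are mapping cylinders of the isomorphisms that absorb $I\times N$ into a collar. All other constraints are mapping cylinders of canonical isomorphisms between iterated unions. The axioms hold for the same reason as for manifolds. The homeomorphisms needed to verify them change only the coordinates along the collars, and these preserve the defect data by (P1).

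\section{Gauge configurations and classical amplitudes}\label{sec:class}

In this section we assign a 2-cocycle to each corner, a local system to each slice and a morphism of local systems to each cobordism. They live on the following spaces.

\begin{definition}
The PL space $\F(X)$ of \textbf{gauge configurations} for a target system $D$ on $X$ has as maps $\phi:P\to\F(X)$ the families
$$\phi_\sigma:P\times\sigma\to D_\sigma\qquad\text{with}\qquad\phi_\tau|_{P\times\sigma}=D_{\sigma\tau}\phi_\sigma\quad\text{for }\sigma\leq\tau.$$
The \textbf{action} of $\omega\in\Lag^m(X)$ is the cochain $S(\omega)\in C^m(\F(X))$ given by
$$\int_c\phi^*S(\omega)=\sum_\sigma\int_{c\times\sigma}\phi_\sigma^*\omega_\sigma.$$
\end{definition}

\begin{lemma}\label{lem:fields}$\quad$
\begin{compactenum}
\item The space $\F(X)$ and the cochain $S(\omega)$ are invariant under subdivision.
\item One has $\F(X\cup X')=\F(X)\times_{\F(X\cap X')}\F(X')$ and $\F(I\times X)=\F(X)^I$.
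\item The space $\F(X)$ is homotopy finite, and restriction $\F(X)\to\F(X')$ is a fibration for all $X'\subset X$.
\item One has $\delta S(\omega)=S(\dd\omega)$. For $\omega\in\Lag^m(X')$, the action on $\F(X)$ is pulled back from $\F(X')$.
\end{compactenum}
\end{lemma}
\begin{proof}
1.~A family $\phi$ defines the family $\phi'_{\sigma'}=\phi_{\car(\sigma')}|_{P\times\sigma'}$ on a subdivision. Conversely, given $\phi'$, the maps $D_{\car(\sigma')\sigma}\phi'_{\sigma'}$ for $\sigma'\subset\sigma$ agree on common faces and glue to a map $\phi_\sigma$. These assignments are inverse to each other, and they preserve the action by (P1).

2.~The first identity holds because each relation $\sigma\leq\tau$ lies in $X$ or in $X'$. The second holds because a family on $I\times X$ is determined by its components on the cells $I\times\sigma$.

3.~If $X$ is obtained from $X'$ by attaching one cell $\sigma$, then
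\begin{equation}\label{eq:cell}
\F(X)=\F(X')\times_{D_\sigma^{\partial\sigma}}D_\sigma^\sigma.
\end{equation}
The map $D_\sigma^\sigma\to D_\sigma^{\partial\sigma}$ is a fibration of homotopy finite spaces. Both claims follow by induction and (K1).

4.~For an $(m+1)$-chain $c$ we have $\partial c\times\sigma=\partial(c\times\sigma)+(-1)^mc\times\partial\sigma$. Hence
$$\int_{\partial c}\phi^*S(\omega)=\sum_\sigma\int_{c\times\sigma}\phi_\sigma^*\delta\omega_\sigma+(-1)^m\sum_{\sigma,\tau}[\tau:\sigma]\int_{c\times\sigma}\phi_\sigma^*D_{\sigma\tau}^*\omega_\tau=\int_c\phi^*S(\dd\omega).$$
The last claim holds by definition.
\end{proof}

For a gauge configuration $\phi$ on a subpolyhedron of $X$, we write $\F(X,\phi)$ for the fibre of the restriction over $\phi$.

For a corner $N$, the action $\alpha_N=S(\omega_N)$ is a 2-cocycle on $\F(N)$. For a slice $\Sigma$ with boundary $N$ we define local systems on $\F(\Sigma)$ by
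$$R_\Sigma=\bigotimes_x\mathrm{ev}_x^*\rho_x,\qquad V_\Sigma=\C_{S(\omega_\Sigma)}\otimes R_\Sigma,$$
where $\mathrm{ev}_x:\F(\Sigma)\to D_x$ is the evaluation. Applying $S$ to \eqref{eq:slice} shows that the curvature of $V_\Sigma$ is the pullback of $\alpha_N$.

Now let $M:\Sigma_0\to\Sigma_1$ be a cobordism. We pull $R_{\Sigma_i}$ and $V_{\Sigma_i}$ back to $\F(M)$. Let $E^-$ and $E^+$ be the tensor products of the systems $\rho_\ell$, pulled back along the evaluations at the starting points and at the end points of the defect edges. A point $\Phi$ of $\F(M)$ defines linear maps between stalks
$$t(\Phi)=\bigotimes_xt_x(\Phi_x):R_{\Sigma_0}\otimes E^+\to R_{\Sigma_1}\otimes E^-,\qquad T(\Phi)=\bigotimes_\ell\rho_\ell(\Phi_\ell):E^-\to E^+.$$
We define the \textbf{contraction} $W$, as a partial trace, and the \textbf{amplitude} $\mu_M$ by
$$W(\Phi)=\tr_{E^+}\big((1\otimes T(\Phi))\,t(\Phi)\big),\qquad\mu_M(\Phi)=\ee\big(S(\omega_M)(\Phi)\big)\,W(\Phi).$$
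Both are invariant under subdivision, because transport is functorial, and under reversal of edges and isomorphisms.

\begin{proposition}\label{prop:amp}
The amplitude is a morphism $\mu_M:V_{\Sigma_0}\to V_{\Sigma_1}$ of local systems on $\F(M)$. For composable cobordisms one has $\mu_{M'\circ M}(\Phi\cup\Phi')=\mu_{M'}(\Phi')\,\mu_M(\Phi)$.
\end{proposition}
\begin{proof}
Let $h$ be a path in $\F(M)$ from $\Phi$ to $\Psi$. For $\eta\in\Lag^1(M)$ write $\langle\eta\rangle=\ee(\int_Ih^*S(\eta))$. Since the $t_x$ are morphisms of local systems, and by \eqref{eq:square} for the maps $h_\ell:I\times\ell\to D_\ell$, we have
$$t(\Psi)\big(R_{\Sigma_0}(h)\otimes E^+(h)\big)=\big(R_{\Sigma_1}(h)\otimes E^-(h)\big)t(\Phi),\qquad T(\Psi)E^-(h)=\Big\langle\sum_\ell\ell\otimes\alpha_\ell\Big\rangle E^+(h)T(\Phi).$$
The conjugation by $E^+(h)$ drops out of the partial trace, so
$$W(\Psi)R_{\Sigma_0}(h)=\Big\langle\sum_\ell\ell\otimes\alpha_\ell\Big\rangle R_{\Sigma_1}(h)W(\Phi).$$
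By Lemma \ref{lem:fields}, 4., the exponentiated actions of $\Psi$ and $\Phi$ differ by the factor $\langle\dd\omega_M\rangle$. With \eqref{eq:cob} we obtain
$$\mu_M(\Psi)\,\langle\omega_{\Sigma_0}\rangle R_{\Sigma_0}(h)=\langle\omega_{\Sigma_1}\rangle R_{\Sigma_1}(h)\,\mu_M(\Phi),$$
which is the first claim. Under composition the Lagrangians add. The contraction for the composite can be carried out first over the defect edges of $M$ and $M'$ and then over the factors $\rho^1_x$. This gives the second claim.
\end{proof}

\section{Construction of the defect TQFT}\label{sec:tqft}

\subsection{State spaces and linear maps}

To a corner $N$, and to a slice $\Sigma$ with boundary $N$ and restriction $p:\F(\Sigma)\to\F(N)$, we assign
$$\ZZ(N)=\Loc(\F(N),\alpha_N),\qquad\ZZ(\Sigma)=p_!V_\Sigma\in\ZZ(N).$$
Thus the stalk of $\ZZ(\Sigma)$ at $b$ is spanned by classes $[\phi,v]$ with $\phi|_N=b$. For a closed slice, $\ZZ(\Sigma)=H(\F(\Sigma);V_\Sigma)$ is a vector space. For a cobordism $M:\Sigma_0\to\Sigma_1$ we set
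\begin{equation}\label{eq:Z}
\ZZ(M)[\phi,v]=\int_{\Phi\in\F(M,\phi)}\big[\Phi|_{\Sigma_1},\,\mu_M(\Phi)v\big].
\end{equation}

\begin{proposition}\label{prop:Z}
Formula \eqref{eq:Z} defines a morphism $\ZZ(M):\ZZ(\Sigma_0)\to\ZZ(\Sigma_1)$ in $\ZZ(N)$, and $\ZZ(M'\circ M)=\ZZ(M')\ZZ(M)$.
\end{proposition}
\begin{proof}
1.~Let $p_0:\F(\Sigma_0)\to\F(N)$ be the restriction. The system $U=\Hom(V_{\Sigma_0},p_0^*\ZZ(\Sigma_1))$ is flat, as both entries have curvature $p_0^*\alpha_N$. The integrand in \eqref{eq:Z} is the composite of $\mu_M$ with the unit of the adjunction in Lemma \ref{lem:push}. By Proposition \ref{prop:amp} it is a parallel section of the pullback of $U$ to $\F(M)$. By Lemma \ref{lem:int}, 1., its integral is a morphism $V_{\Sigma_0}\to p_0^*\ZZ(\Sigma_1)$. The adjoint of this morphism is $\ZZ(M)$.

2.~By Lemma \ref{lem:fields}, the restriction $\F(M'\circ M,\phi)\to\F(M,\phi)$ is a fibration with fibre $\F(M',\Phi|_{\Sigma_1})$ over $\Phi$. Lemma \ref{lem:int}, 2., and Proposition \ref{prop:amp} give
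$$\ZZ(M'\circ M)[\phi,v]=\int_{\Phi\in\F(M,\phi)}\int_{\Phi'\in\F(M',\Phi|_{\Sigma_1})}\big[\Phi'|_{\Sigma_2},\mu_{M'}(\Phi')\mu_M(\Phi)v\big]=\ZZ(M')\ZZ(M)[\phi,v].$$
\end{proof}

A gauge configuration $\phi$ on $\Sigma$ extends to a configuration $\phi^+$ on $\Sigma^+$ that is constant in the direction of $I$. The map $\phi\mapsto\phi^+$ lies over $\F(N)$ and pulls $V_{\Sigma^+}$ back to $V_\Sigma$, by (P2). So for a square $M$ from $\Sigma_0$ to $\Sigma_1$ we obtain a morphism
$$\ZZ_\square(M):\ZZ(\Sigma_0)\to\ZZ(\Sigma_1),\qquad[\phi,v]\mapsto\ZZ(M)[\phi^+,v].$$

\begin{lemma}\label{lem:cyl}
If $M$ is the mapping cylinder of an isomorphism $f$, then $\ZZ_\square(M)[\phi,v]=[f_*\phi,f_*v]$.
\end{lemma}
\begin{proof}
It suffices to treat $M=I\times\Sigma$. The spaces $\F(M)=\F(\Sigma)^I$ and $\F(\Sigma^+)=\F(\Sigma)\times_{\F(N)}\F(N)^I$ both restrict to $\F(0\times\Sigma)$ by weak equivalences. So the fibration between them has contractible fibres, and the integral is the value of the integrand at any point. We choose the configuration that is constant in the direction of $I$. Its action vanishes by (P2), and its contraction is the identity.
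\end{proof}

\begin{theorem}\label{th:tqft}
The assignments above define a symmetric monoidal functor $\ZZ:\Cob^\tw\to\Vect$.
\end{theorem}
\begin{proof}
It is a functor by Proposition \ref{prop:Z} and Lemma \ref{lem:cyl}. Under disjoint union, the spaces $\F$ multiply, and the systems $V$ and amplitudes $\mu$ are tensored. Hence $[\phi,v]\otimes[\phi',v']\mapsto[\phi\amalg\phi',v\otimes v']$ is an isomorphism $\ZZ(\Sigma)\otimes\ZZ(\Sigma')\to\ZZ(\Sigma\amalg\Sigma')$. It is natural, since the integral over a product is the iterated integral. Also $\ZZ(\emptyset)=\C$. By Lemma \ref{lem:cyl} the constraints of $\Cob^\tw$ act by rebracketing and permuting the entries of the generators, which gives the coherence axioms.
\end{proof}

\subsection{Gluing along corners of arbitrary codimension}

A \textbf{gluing pattern} is a polyhedron $J$ with a target system and embeddings of corners $N_1,\ldots,N_r$ and $N$, such that $\sum_j\omega_{N_j}=\omega_N$ in $\Lag^2(J)$. The images may overlap in any way. Given slices $\Sigma_j$ with boundaries $N_j$, we attach each $\Sigma_j$ to $J$ along $N_j$ and add the Lagrangians. The result $J(\Sigma_1,\ldots,\Sigma_r)$ is a slice with boundary $N$. Cobordisms $M_j:\Sigma_j\to\Sigma_j'$ are glued in the same way, with the tensor products of the maps $t_x$ at the vertices of $J$.

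For instance, if an $(n-1)$-manifold is cut into its top-dimensional cells, then $J$ is its $(n-2)$-skeleton. So the following theorem computes state spaces from the values of $\ZZ$ on balls.

\begin{theorem}\label{th:glue}
Let $p_j:\F(J)\to\F(N_j)$ and $q:\F(J)\to\F(N)$ be the restrictions. Then
$$q_!\Big(\bigotimes_jp_j^*\ZZ(\Sigma_j)\Big)\to\ZZ\big(J(\Sigma_1,\ldots,\Sigma_r)\big),\qquad\Big[b,\bigotimes_j[\phi_j,v_j]\Big]\mapsto\Big[b\cup\bigcup_j\phi_j,\bigotimes_jv_j\Big]$$
is an isomorphism in $\ZZ(N)$. It identifies $q_!(\bigotimes_jp_j^*\ZZ(M_j))$ with $\ZZ(J(M_1,\ldots,M_r))$.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the glued slice and $p:\F(\Sigma)\to\F(J)$ the restriction. The fibre of $p$ over $b$ is $\prod_j\F(\Sigma_j,b|_{N_j})$, and $V_\Sigma=\bigotimes_jV_{\Sigma_j}$. A lift of a path along $p$ is a family of lifts to the spaces $\F(\Sigma_j)$. By Lemma \ref{lem:push} we therefore have $p_!V_\Sigma=\bigotimes_jp_j^*\ZZ(\Sigma_j)$, and the stated map is the isomorphism $q_!p_!V_\Sigma\to(qp)_!V_\Sigma$.

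For the glued cobordism $M$ we have $\F(M,b\cup\bigcup_j\phi_j)=\prod_j\F(M_j,\phi_j)$ and $\mu_M=\bigotimes_j\mu_{M_j}$. So the integral \eqref{eq:Z} factorises.
\end{proof}

\subsection{The extended defect TQFT}

Let $\mathbb B$ be the symmetric monoidal double category of linear categories Morita equivalent to finite-dimensional semisimple algebras, linear functors, pointwise finite-dimensional bimodules and bimodule maps. Passing to categories of modules identifies its underlying bicategory with the bicategory $2\Vect$ of finite semisimple linear categories \cite[Appendix A]{BDSV}.

We use the following result of Wester Hansen and Shulman \cite[Theorems 1.1 and 1.2]{HS}. If the tight 1-cells of a symmetric monoidal double category have companions, its underlying bicategory is symmetric monoidal, and strong symmetric monoidal double functors between such double categories induce symmetric monoidal pseudofunctors. Companions are given by mapping cylinders in $\mathbb C\mathrm{ob}^\tw$ and by representable bimodules in $\mathbb B$.

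\begin{theorem}\label{th:ext}
There is a symmetric monoidal pseudofunctor $\Cob^\tw_{\mathrm{ext}}\to2\Vect$ that sends a corner $N$ to $\ZZ(N)$. On the endomorphism category of $\emptyset$ it is the functor of Theorem \ref{th:tqft}.
\end{theorem}
\begin{proof}
We construct a strong symmetric monoidal double functor $\mathbb C\mathrm{ob}^\tw\to\mathbb B$. It sends $N$ to $\A_N=\A(\F(N),\alpha_N)$, which is an object of $\mathbb B$ by Lemma \ref{lem:ss}, and isomorphisms to the induced functors. It sends a loose 1-cell $\Sigma:N_0\to N_1$ to $\ZZ(\Sigma)$, which is a functor $\A_{N_0}^{op}\otimes\A_{N_1}\to\Vect$ by \eqref{eq:prod}. It sends a square $M$ to $\ZZ_\square(M)$.

1.~We check tight composition. A configuration on $[0,2]\times N$ is constant along the interval if and only if it is constant on both halves. So the configurations on a tight composite of $M$ and $M'$ that extend $\phi^+$ fibre over $\F(M,\phi^+)$, with fibres $\F(M',(\Phi|_{\Sigma_1})^+)$. Step 2 of the proof of Proposition \ref{prop:Z} then applies. Identities are preserved by Lemma \ref{lem:cyl}.

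2.~We construct the compositor for $\Sigma:N_0\to N_1$ and $\Sigma':N_1\to N_2$. As $\A_{N_1}$ is spanned by paths, which are invertible, the tensor product over $\A_{N_1}$ is the space of coinvariants over $\F(N_1)$. Theorem \ref{th:glue} for $J=N_0\amalg N_1\amalg N_2$ gives an isomorphism of bimodules
\begin{equation}\label{eq:comp}
\ZZ(\Sigma')\otimes_{\A_{N_1}}\ZZ(\Sigma)\to\ZZ(\Sigma\cup_{N_1}\Sigma'),\qquad[\phi',v']\otimes[\phi,v]\mapsto[\phi\cup\phi',v\otimes v'].
\end{equation}
To prove naturality, let $M,M'$ be squares with sources $\Sigma,\Sigma'$. Restriction to $I\times N_1$ is a fibration from $\F(M\cup_{I\times N_1}M',(\phi\cup\phi')^+)$ to the space of paths in $\F(N_1)$ that start at $\phi|_{N_1}$. This path space is contractible. By Lemma \ref{lem:int}, the integral \eqref{eq:Z} equals the integral over the fibre at the constant path. That fibre is $\F(M,\phi^+)\times\F(M',\phi'^+)$, and the amplitude on it is $\mu_M\otimes\mu_{M'}$. Hence \eqref{eq:comp} is natural. It satisfies the associativity axiom by its formula and Lemma \ref{lem:cyl}.

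3.~We construct the unitor. A configuration on $I\times N$ is a path in $\F(N)$. The transport in $V_{I\times N}$ along a homotopy $h$ is $\ee(-\int_{I\times I}h^*\alpha_N)$. So the relations for the coinvariants are exactly \eqref{eq:rel}, and $\gamma\mapsto[\gamma,1]$ is an isomorphism $\A_N\to\ZZ(I\times N)$ on stalks. A path that moves an endpoint of $\gamma$ can be lifted by gradually appending it to $\gamma$. This lift has trivial transport by (P2), so the isomorphism is a bimodule map.

The unit axioms say that \eqref{eq:comp}, followed by absorbing $I\times N$ into the collar, is the action of $\A_N$. Both maps are $\A_N$-linear, so it suffices to insert a constant path. The result is then $[\phi\circ g,v]$, where $g:\Sigma\to\Sigma$ changes only the collar coordinate and fixes its endpoints. A homotopy of this coordinate change to the identity gives a path from $\phi\circ g$ to $\phi$ with fixed boundary values. Its transport is trivial by (P2). Hence $[\phi\circ g,v]=[\phi,v]$.

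4.~The monoidal structure is given by \eqref{eq:prod} on corners, and by $[\phi,v]\otimes[\phi',v']\mapsto[\phi\amalg\phi',v\otimes v']$ on slices. The latter is a natural isomorphism, as in Theorem \ref{th:tqft}. On cylinders it agrees with \eqref{eq:prod}. By Lemma \ref{lem:cyl}, both sides of each remaining coherence axiom send a generator to the union of its configurations and the tensor product of its vectors.
\end{proof}

\subsection{Completeness of line and point defects}

A line defect meets a slice in a point, whose neighbourhood is the cone on a corner $N$. It therefore defines an object of $\ZZ(N)$. Similarly, a point defect with link $\Sigma$ defines a vector in $\ZZ(\Sigma)$. We show that all objects and vectors arise in this way. Let $cX$ be the cone on a triangulated polyhedron $X$, with apex $o$ and cells $o$, $\sigma$ and $c\sigma$. We orient $c\sigma$ so that $[c\sigma:\sigma]=1$.

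\begin{theorem}\label{th:complete}
Let $X$ be a corner or a closed slice. Its target system extends to $cX$ such that all maps $D_\sigma\to D_{c\sigma}$ are weak equivalences, and all further data except the label of $o$ can be chosen such that the following hold.
\begin{compactenum}
\item If $X$ is a corner, each $\rho\in\Loc(D_o,\alpha_o)$ makes $cX$ a slice with boundary $X$ and single marked vertex $o$. The functor $\rho\mapsto\ZZ(cX,\rho)$ is an equivalence $\Loc(D_o,\alpha_o)\to\ZZ(X)$.
\item If $X$ is a closed slice, each choice of $t_o$ makes $cX$ a cobordism $\emptyset\to X$. The map $t_o\mapsto\ZZ(cX,t_o)(1)$ is an isomorphism from the vector space of these choices to $\ZZ(X)$.
\end{compactenum}
\end{theorem}
\begin{proof}
1.~We construct the targets by a Reedy fibrant replacement. Let $\sigma^*$ be the subcomplex of the barycentric subdivision spanned by the barycentres of the simplexes $\tau\geq\sigma$. The spaces $D'_\sigma=\F(\sigma^*)$ form a target system under restriction. By Lemma \ref{lem:fields} its limit is $\F(X)$, and the maps
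\begin{equation}\label{eq:match}
D'_\sigma\to\lim_{\tau>\sigma}D'_\tau=\F\Big(\bigcup_{\tau>\sigma}\tau^*\Big)
\end{equation}
are fibrations. Constant configurations define a natural map $j:D_\sigma\to D'_\sigma$. Evaluation at the barycentre of $\sigma$ is a left inverse $\mathrm{ev}$ of $j$. Each $\sigma^*\cap\tau$ is a cone with this barycentre as apex, so by induction on $\tau$ there is a contraction of $\sigma^*$ that preserves all $\sigma^*\cap\tau$. It induces a homotopy $j\circ\mathrm{ev}\simeq\id$. We put $D_{c\sigma}=D'_\sigma$ and $D_o=\F(X)$.

2.~We show that the fibrations $p:\F(cX)\to\F(X)$ and $q:\F(cX)\to D_o$ have contractible fibres. Let $\F'$ be the space of gauge configurations on $X$ for $D'$, and $\tilde\F$ the space of compatible families $c\sigma\to D'_\sigma$. The restrictions $\tilde\F\to\F'$ and $\tilde\F\to D_o$ have the lifting property for every inclusion $Q\subset P$. Indeed, put $A_\sigma=\sigma$ or $A_\sigma=o$, respectively. The inclusion $P\times A_\sigma\cup Q\times c\sigma\subset P\times c\sigma$ is a homotopy equivalence, so one can lift against \eqref{eq:match} by descending induction on $\sigma$. The map $j:\F(X)\to\F'$ is a weak equivalence by \eqref{eq:cell} and (K2). As $\F(cX)=\F(X)\times_{\F'}\tilde\F$, both $p$ and $q$ are weak equivalences by (K2).

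3.~We extend the Lagrangian $\omega_X\in\Lag^m(X)$, where $m\in\{1,2\}$. Crossing chains with $I$ turns homotopies into cochain homotopies. So $j^*:C^\bullet(D'_\sigma)\to C^\bullet(D_\sigma)$ is surjective with acyclic kernel. By descending induction we choose $\omega'_\sigma$, for $\dim\sigma+m\geq2$, with
$$j^*\omega'_\sigma=\omega_{X,\sigma},\qquad\delta\omega'_\sigma=(-1)^{m+1}(\partial\omega')_\sigma.$$
This is possible, since the last expression is a cocycle by the induction hypothesis, and $j^*$ sends it to $\delta\omega_{X,\sigma}$. As in \eqref{eq:cyl}, the Lagrangian $c\omega'=\sum_\sigma c\sigma\otimes\omega'_\sigma$ satisfies
\begin{equation}\label{eq:cone}
\dd(c\omega')=c\,\dd\omega'+(-1)^{m-1}\Big(\omega_X-o\otimes\sum_xD_{o,cx}^*\omega'_x\Big),
\end{equation}
where $x$ runs over the vertices of $X$ and the last sum is absent for $m=1$.

4.~Let $X$ be a corner. Then $\dd\omega'=0$. By \eqref{eq:cone}, equation \eqref{eq:slice} holds for the Lagrangian $-c\omega'$ and $\alpha_o=\sum_xD_{o,cx}^*\omega'_x$, and applying $\dd$ shows that $\alpha_o$ is a cocycle. We have $\ZZ(cX,\rho)=p_!(\C_{-S(c\omega')}\otimes q^*\rho)$. For a fibration with contractible fibres, the unit and counit in Lemma \ref{lem:push} are isomorphisms on stalks. So $q^*$ and $p_!$ are equivalences, and so is tensoring with a system of rank one.

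5.~Let $X$ be a closed slice, and put $\rho_x=\C$, $\alpha_x=0$ at unmarked vertices. Then $\dd\omega'=-\sum_xx\otimes\alpha'_x$ for cocycles $\alpha'_x$ with $j^*\alpha'_x=\alpha_x$. Choose $a_x$ with $j^*a_x=0$ and $\delta a_x=\alpha'_x-\mathrm{ev}^*\alpha_x$. Label the edge $cx$ with $\rho'_x=\mathrm{ev}^*\rho_x\otimes\C_{a_x}$ and put $t_x=\id$. By \eqref{eq:cone}, equation \eqref{eq:cob} holds for the Lagrangian $c\omega'$. The choices of $t_o$ are the parallel sections of the flat system $R=\bigotimes_xD_{o,cx}^*\rho'_x$.

The same data with $t_o=\id$ is a cobordism to $X$ from the slice $\{o\}$ marked with $R$. Its amplitude is a phase times a tensor product of transports. By Proposition \ref{prop:amp} it is an isomorphism $q^*R\to p^*V_X$. With step 2, it identifies the choices of $t_o$ with the parallel sections $s$ of $V_X$, and
$$\ZZ(cX,t_o)(1)=\int_{\phi\in\F(X)}[\phi,s(\phi)].$$
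On each component of $\F(X)$ this is a non-zero multiple of the map from invariants to coinvariants of a finite group. Hence it is an isomorphism.
\end{proof}

\section{Stratified manifolds and finite groupoids}\label{sec:strat}

\subsection{Labelled stratified manifolds}

Defect data is usually given simplicially, for instance by group cocycles. Let $\alpha$ be a simplicial 2-cocycle on a simplicial set $Y$. A \textbf{projective representation} with multiplier $\alpha$ assigns finite-dimensional vector spaces to the vertices and isomorphisms to the edges, such that $\rho(d_0y)\rho(d_2y)=\ee(\alpha(y))\rho(d_1y)$ for all 2-simplexes $y$. For the nerve $B\G$ of a groupoid this is the usual notion.

Let $\|Y\|$ be the fat realisation, in which the degeneracies are ignored. Its second barycentric subdivision is a simplicial complex, naturally in $Y$, with the homotopy type of $Y$ \cite{RS2}. We regard it as the PL space of PL maps into its finite subcomplexes. By simplicial approximation this PL space has the weak homotopy type of $Y$. The following lemma is proved in the appendix.

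\begin{lemma}\label{lem:real}
There is a natural chain map $r$ from the PL chains of $\|Y\|$ to the simplicial chains of $Y$ that is the identity on simplicial chains. For each 2-cocycle $\alpha$ on $Y$, restriction to vertices and edges is an equivalence from $\Loc(\|Y\|,\alpha\circ r)$ to the category of projective representations with multiplier $\alpha$.
\end{lemma}

A \textbf{stratified manifold} is a compact PL manifold with a homogeneous stratification in the sense of \cite[Definition 3.7]{FMM} whose strata are oriented. We impose neither saturation nor framings. We use triangulations in which the skeleta are subcomplexes, and say that a simplex belongs to the stratum that contains its interior. If a $k$-simplex $\sigma$ belongs to a $k$-stratum, the local $(k+1)$-strata at its interior points correspond to the $(k+1)$-simplexes $\tau>\sigma$ that belong to $(k+1)$-strata.

\begin{definition}\label{def:label}
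A \textbf{labelling} of a stratified manifold consists of a functor $Y$ from its simplexes to homotopy finite Kan complexes, with $Y_{\sigma\tau}$ an isomorphism whenever $\sigma$ and $\tau$ belong to the same stratum, and of the following data on the resulting locally constant families $Y_s$ over the strata $s$:
\begin{compactitem}
\item for $\dim s=k\geq2$, a locally constant family of $k$-cochains $\omega_s$ with $\delta\omega_s=\beta_s$,
\item for $\dim s=1$, a locally constant family of projective representations $\rho_s$ with multiplier $\beta_s$,
\item for $\dim s=0$, an intertwiner from the tensor product of the incoming representations to that of the outgoing ones, all pulled back to $Y_s$.
\end{compactitem}
Here $\beta_s=-\sum_{q:s\to t}\epsilon(q)Y_q^*\omega_t$. The sum runs over the local strata of dimension $\dim s+1$ at a point of $s$, and $\epsilon(q)$ and $Y_q$ are the incidence number and the map for the corresponding pair of simplexes.
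\end{definition}

A locally constant family of representations consists of a representation for each 1-simplex of the stratum and an isomorphism at each vertex between two of them. Labellings are again taken up to subdivision. A labelling of a closed $(n-1)$-manifold $\Sigma$ means a labelling of $I\times\Sigma$ that is constant in the direction of $I$. Let $\Cob_n^\tw$ be the symmetric monoidal category of labelled closed stratified $(n-1)$-manifolds and isomorphism classes of collared labelled stratified $n$-manifolds between them.

\begin{corollary}\label{cor:strat}
For each $n\geq2$ there is a symmetric monoidal functor $\Cob_n^\tw\to\Cob^\tw$, and hence a defect TQFT $\ZZ:\Cob_n^\tw\to\Vect$.
\end{corollary}
\begin{proof}
Put $D_\sigma=\|Y_\sigma\|$. For a $k$-simplex $\sigma$ that belongs to a $k$-stratum $s$ with $k\geq2$, oriented like $s$, put $\omega_\sigma=\omega_s\circ r$. All other components vanish. The defect edges are the 1-simplexes of the 1-strata. The marked vertices of a slice are its 0-strata, with label $\rho$ or $\rho^*$ according to their orientation.

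By Lemma \ref{lem:real}, each projective representation extends to a local system, uniquely up to unique isomorphism. We fix these extensions. Restriction commutes with tensor products, duals and pullbacks, so all intertwiners extend uniquely. This defines $t_x$ on the 0-strata and in the interior of the 1-strata. At the boundary points of 1-strata we use identities, after reversing the edge if necessary, and elsewhere $t_x=1$.

We check \eqref{eq:cob} at a $k$-simplex $\sigma$ with $k\geq1$. If $\sigma$ belongs to a $k$-stratum, this is the condition in Definition \ref{def:label}. If it belongs to a $(k+1)$-stratum and is not in $\partial M$, its two cofaces in that stratum cancel. If it belongs to a $(k+1)$-stratum and lies in $\partial M$, its single coface gives the boundary term. In all other cases both sides vanish. For a cylinder, \eqref{eq:cob} and \eqref{eq:cyl} give \eqref{eq:slice}. The assignment commutes with subdivision, isomorphisms, gluing, cylinders and disjoint unions.
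\end{proof}

The same assignment turns labelled stratified manifolds with corners into corners, slices and squares. So Theorems \ref{th:glue} and \ref{th:ext} apply to them.

\begin{example}\label{ex:3d}\textbf{(Twisted defect data in dimension three)}
Assign to each region $t$ of an oriented stratified 3-manifold a finite group $G_t$ with a 3-cocycle $\omega_t$. Assign to each plane $s$, with adjacent regions $L(s)$ and $R(s)$, a finite $G_{L(s)}\times G_{R(s)}^{op}$-set $U_s$. Following \cite[Section 4]{FMM}, put
$$\D_\sigma=\Big(\prod U_s\Big)\sslash\Big(\prod G_t\Big),$$
where the products run over the local planes and local regions at an interior point of $\sigma$. The projections make $Y=B\D$ a functor as in Definition \ref{def:label}. This uses local strata at points only, so it needs no framing. Orient $s$ as a boundary of $R(s)$. The remaining data is
\begin{compactitem}
\item for each plane, a 2-cochain $\theta_s$ on $U_s\sslash G_{L(s)}\times G_{R(s)}$ with $\delta\theta_s=\omega_{L(s)}-\omega_{R(s)}$,
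\item for each 1-stratum, a projective representation $\rho$ whose multiplier is the signed sum of the adjacent $\theta_s$,
\item for each isolated loop, in addition an isomorphism $\rho\cong R^*\rho$, where $R$ is the monodromy of $\D$,
\item for each 0-stratum, an intertwiner.
\end{compactitem}
This is the known form of the categorical defect data for the categories $\mathrm{Vec}_G^\omega$ \cite{O,FSV}. The simple objects and coherence isomorphisms of any finite semisimple bimodule category define a pair $(U,\theta)$. Bimodule functors $K$ correspond to projective representations of $(U\times U')\sslash G\times H$, with stalks $\Hom(u',K(u))$, and bimodule natural transformations to intertwiners. The bimodule traces chosen in \cite{M,CM} are not part of our data.
\end{example}

Taking framed and saturated stratifications, vanishing cochains, and identities on isolated loops gives a symmetric monoidal functor $\Cob_3^{\mathrm{def}}\to\Cob_3^\tw$ from the category of \cite{FMM}.

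\subsection{Gauge groupoids and comparison with the untwisted theory}

Let $D_\sigma=\|B\G_\sigma\|$ for a functor $\sigma\mapsto\G_\sigma$ into finite groupoids. The \textbf{gauge groupoid} $\G(X)$ has compatible families of functors $A_\sigma:\Pi_1(\sigma)\to\G_\sigma$ as objects and compatible families of natural transformations as morphisms. For a triangulation, we define $\G^\bullet(X)$ in the same way from the full subgroupoids of the $\Pi_1(\sigma)$ on the vertices.

For each groupoid $\G$ there is a natural equivalence $\kappa:\Pi_1\|B\G\|\to\G$. It is the canonical isomorphism on the full subgroupoid of vertices, and we extend it by joining each point to the last vertex of its open simplex along a straight line. Applying $\kappa$ and then restricting to vertices gives simplicial maps
\begin{equation}\label{eq:grpd}
\F(X)(\Delta^\bullet)\to B\G(X)\to B\G^\bullet(X).
\end{equation}

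\begin{lemma}\label{lem:grpd}
The groupoid $\G(X)$ is invariant under subdivision. Both $\G$ and $\G^\bullet$ send unions to pullbacks and inclusions to fibrations. The maps \eqref{eq:grpd} are weak equivalences.
\end{lemma}
\begin{proof}
By van Kampen's theorem, the fundamental groupoid sends unions of subcomplexes to pushouts, also when the vertices are taken as basepoints. Restriction along a functor that is injective on objects is a fibration of functor groupoids. So the proof of Lemma \ref{lem:fields} applies and gives the first two claims and the analogue of \eqref{eq:cell}.

We prove the last claim for all $X$ and all functors at once, by induction on the dimension and the number of simplexes. For a simplex $\sigma$ with constant target $\G_\sigma$, all three spaces are equivalent to $B\G_\sigma$ by evaluation at a vertex. The claim holds for $\partial\sigma$ with constant target and for $X'$ by induction. It follows for $X$ by \eqref{eq:cell} and (K2).
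\end{proof}

This answers the question on unframed loops in \cite[Section 4]{FMM}.

\begin{corollary}\label{cor:span}
For the groupoids of Example \ref{ex:3d}, the assignment $X\mapsto\G(X)$ is a symmetric monoidal functor into fibrant spans of essentially finite groupoids. It extends the functor of \cite[Theorem 6.1]{FMM} to stratifications that are neither framed nor saturated.
\end{corollary}
\begin{proof}
Essential finiteness, fibrancy and compatibility with composition and disjoint union follow from Lemma \ref{lem:grpd}. The cylinder is sent to $\G(\Sigma)^{\Pi_1(I)}$, which represents the identity by \cite[Lemma 2.10]{FMM}.

Let $X$ be framed and saturated. The gauge groupoid of \cite[Section 5.3]{FMM} consists of families of functors $A_t:\Pi_1(\hat t)\to\D_t$, indexed by the strata and compatible with all local strata, and of their natural transformations. Here $\hat t$ is the closure of $t$, cut open along the lower strata. Its simplexes are the pairs $(\sigma,q)$ of a simplex $\sigma$ and a local stratum $q$ at $\sigma$ that lies in $t$. By van Kampen's theorem, an object $(A_\sigma)$ of $\G(X)$ defines a functor $A_t$ that equals $\D_qA_\sigma$ on $(\sigma,q)$. Conversely, $A_\sigma$ is recovered by restricting $A_s$ to $\sigma$, where $s$ is the stratum of $\sigma$. These assignments are inverse to each other, on objects and on morphisms, and commute with restriction to the boundary.
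\end{proof}

\begin{theorem}\label{th:compare}
The restriction of $\ZZ$ to $\Cob_3^{\mathrm{def}}$ is monoidally isomorphic to the defect TQFT of \cite[Theorem 6.8]{FMM}.
\end{theorem}
\begin{proof}
We recall that TQFT from \cite[Proposition 2.14 and Section 6.3]{FMM}. Let $F_\Sigma$ be the representation of $\G(\Sigma)$ given by the tensor product of the labels of the 0-strata. A surface is sent to $\bigoplus_{[A]}F_\Sigma(A)^{\Aut(A)}$. A cobordism is sent to the map with components
\begin{equation}\label{eq:fmm}
\frac1{|\Aut(A_1)|}\sum_{[A]}\frac{\mu^M_A}{|\Aut(A)|}:F_{\Sigma_0}(A_0)\to F_{\Sigma_1}(A_1).
\end{equation}
The classes $[A]$ and the groups $\Aut(A)$ are taken in the fibre of $\G(M)$ over $(A_0,A_1)$. The map $\mu^M_A$ contracts the transports along the 1-strata with the intertwiners at the 0-strata.

As all cochains vanish, we may extend each representation $\rho$ by $\rho\circ\kappa$. Then $V_\Sigma$ and $\mu_M$ are the pullbacks of $F_\Sigma$ and $\mu^M$ along \eqref{eq:grpd}. By Lemma \ref{lem:grpd} and (K2), we can compute the coinvariants and the integrals \eqref{eq:Z} on gauge groupoids. The map $(v_A)\mapsto\sum_{[A]}[A,v_A]$ from invariants to coinvariants is an isomorphism and respects the monoidal structures. Finally, the fibre of $\G(M)$ over $A_0$ fibres over $\G(\Sigma_1)$. Lemma \ref{lem:int}, 2., for this fibration turns \eqref{eq:Z} into \eqref{eq:fmm}. So the isomorphism is natural.
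\end{proof}

\subsection{A state sum}

We keep the targets $\|B\G_\sigma\|$ and assume that all data is simplicial, as in Corollary \ref{cor:strat}. Order the vertices of a triangulation and orient the simplexes accordingly. An object of $\G^\bullet(X)$ is then a \textbf{lattice configuration} $y$. It assigns to each $k$-simplex $\sigma$ a $k$-simplex $y_\sigma$ of $B\G_\sigma$, such that $d_iy_\tau=\G_{\sigma\tau}(y_\sigma)$ for $\sigma=d_i\tau$. The characteristic maps of the $y_\sigma$ form a point of $\F(X)$, which we also denote by $y$. For a vertex $x$, let $|y_x|$ be the number of morphisms in $\G_x$ with source $y_x$.

\begin{proposition}
The classes $[y^0,v]$ of lattice configurations span $\ZZ(\Sigma_0)$ for each closed slice $\Sigma_0$. For a cobordism $M:\Sigma_0\to\Sigma_1$ one has
$$\ZZ(M)[y^0,v]=\sum_{y|_{\Sigma_0}=y^0}\ \prod_{x\notin\Sigma_0}\frac1{|y_x|}\ \prod_{\dim\sigma\geq2}\ee\big(\omega_\sigma(y_\sigma)\big)\ \big[y|_{\Sigma_1},W(y)v\big],$$
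where $W(y)$ is the contraction of the maps $t_x(y_x)$ and $\rho_\ell(y_\ell)$.
\end{proposition}
\begin{proof}
The weak equivalence \eqref{eq:grpd} sends the point $y$ to the object $y$. This proves the first claim. By (K2) it also identifies \eqref{eq:Z} with an integral over the fibre of $\G^\bullet(M)$ at $y^0$. The integral over a finite groupoid is the sum over its objects, each weighted by the inverse of the number of morphisms out of it. A morphism out of $y$ in this fibre is an arbitrary choice of a morphism out of $y_x$ for each $x\notin\Sigma_0$. Since $r$ is the identity on simplicial chains, the action of $y$ is $\sum_\sigma\omega_\sigma(y_\sigma)$.
\end{proof}

For a closed manifold with a single stratum labelled by $(BG,\omega)$ this is the state sum of \cite{DW}.

\section{Examples}\label{sec:ex}

\begin{example}\textbf{(Electromagnetic duality)}
Let $A$ be a finite abelian group, $\hat A=\Hom(A,\C/\Z)$, and $p,q\geq1$ with $p+q=n-1$. Let $\Sigma$ be a closed oriented $(n-1)$-manifold, and place a wall at $\frac12\times\Sigma$ in $M=I\times\Sigma$. Label the two halves with $K(A,p)$ and $K(\hat A,q)$ and the zero cocycles. Label the wall with $K(A,p)\times K(\hat A,q)$ and a cocycle that represents the cup product of the fundamental classes.

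The state spaces have bases $H^p(\Sigma;A)$ and $H^q(\Sigma;\hat A)$. Each fibre $\F(M,\phi)$ is equivalent to the space of maps $\Sigma\to K(\hat A,q)$, whose $k$-th homotopy group is $H^{q-k}(\Sigma;\hat A)$. Formula \eqref{eq:Z} gives
$$\ZZ(M)[a]=\prod_{k=1}^q|H^{q-k}(\Sigma;\hat A)|^{(-1)^k}\sum_{b\in H^q(\Sigma;\hat A)}\ee\big(\langle a\cup b,[\Sigma]\rangle\big)\,[b].$$
This is a Fourier transform, and it is invertible by Poincar\'e duality. For $n=3$, $A=\Z/2$ and a torus it reads $[a]\mapsto\frac12\sum_b(-1)^{a\cdot b}[b]$. This is the wall that exchanges the electric and magnetic excitations of the toric code. Walls with trivial cochains and no lines give matrices with non-negative entries, so the twist is needed here.
\end{example}

\begin{example}\label{ex:circle}\textbf{(Categories of line defects)}
Let $n=3$ and let $N$ be a circle that crosses $k\geq1$ walls, with data as in Example \ref{ex:3d}. Let $\D$ be the groupoid of a line with link $N$. The $k$ arcs of $N$ are contractible, so their holonomies can be gauged away. Thus constant configurations give an equivalence $\D\to\G(N)$, and by Lemma \ref{lem:grpd} a weak equivalence $\|B\D\|\to\F(N)$. By (P2), the pullback of $\alpha_N$ is the signed sum of the cochains $\theta_s$.

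The morphism spaces of $\A(F,\alpha)$ are coinvariants over path spaces, so weak equivalences induce equivalences of these categories. Hence $\ZZ(N)$ is the category of projective representations of $\D$ with this multiplier. This agrees with the description of Wilson lines in \cite{FSV}. It also shows that for these links the groupoids of Example \ref{ex:3d} already realise every object of $\ZZ(N)$.
\end{example}

\begin{example}\textbf{(Unframed loops)}
Let $\Sigma$ be a sphere stratified by its poles and $k\geq2$ meridians, invariantly under a rotation of order $k$. Label all faces with $(G,\omega)$ and all meridians with $(U,\theta)$. Both poles have the groupoid $\D=U^k\sslash G^k$, with opposite multipliers $\pm\alpha$, and the rotation acts on $\D$ by the cyclic shift $R$. Label the poles with $\rho$ and $\rho'^*$, where $\rho$ and $\rho'$ have multiplier $\alpha$. Choose isomorphisms $u:\rho\to R^*\rho$ and $u':\rho'\to R^*\rho'$.

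These make the rotation an automorphism of the slice $\Sigma$. Its mapping torus $X\cong S^2\times S^1$ contains two loops that admit no framing. For $k=2$ their neighbourhoods are the solid tori of \cite[Example 3.14]{FMM}.

As in Example \ref{ex:circle}, constant configurations identify $\ZZ(\Sigma)$ with the $G^k$-coinvariants of $\bigoplus_{a\in U^k}\rho(a)\otimes\rho'(a)^*$. A symmetric monoidal functor sends a mapping torus to the trace of the induced map. With Lemma \ref{lem:cyl} and averaging over $G^k$ we find
$$\ZZ(X)=\frac1{|G|^k}\sum_{a\in U^k}\ \sum_{f:Ra\to a}\tr\big(\rho(f)u_a\big)\,\tr\big((\rho'(f)u'_a)^{-1}\big).$$
For instance, take vanishing cochains and $U=G$, and let $\rho$ and $\rho'$ be supported on the orbit of $(1,\ldots,1)$. The stabiliser of this point is $G$. Let $\rho'$ correspond to the trivial representation with $u'=\id$. Let $\rho$ correspond to $V^{\otimes k}$ for a representation $V$ of $G$, with $u$ the cyclic permutation. Then $\ZZ(X)=|G|^{-1}\sum_g\chi_V(g^k)$ is the $k$-th Frobenius-Schur indicator of $V$.
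\end{example}

\appendix
\section{Proof of Lemma \ref{lem:real}}

1.~We construct $r$ for all semi-simplicial sets by induction on their dimension $m$, using augmented chain complexes. For $m=0$ it is the identity. Let $A=C_\bullet(\Delta^m)$, and let $T$ be the simplicial chain complex of $\Delta^m$, with a contraction $s$. The induction hypothesis and the condition $r(\Delta^m)=\Delta^m$ define a chain map $r:B\to T$ on the subcomplex
$$B=C_\bullet(\partial\Delta^m)\oplus\Z\cdot\Delta^m\subset A.$$
The group $B_k$ is a direct summand of $A_k$. For $k<m$, a complement is spanned by the simplexes that are not contained in $\partial\Delta^m$. For $k=m$, choose a polynomial curve $x(\varepsilon)$ that starts in the interior of $\Delta^m$ and lies in no hyperplane. A retraction sends a chain to the coefficient of the simplex that contains $x(\varepsilon)$ for all small $\varepsilon>0$.

So $r$ extends to a homomorphism of graded groups $g:A\to T$. The map $r_m=\partial sg+sg\partial$ is a chain map, and on $B$ it equals $(\partial s+s\partial)r=r$. For an $m$-simplex $y$ with characteristic map $\chi_y$ we put $r(\chi_{y*}c)=y_*r_m(c)$. The PL chains of the $m$-skeleton are obtained from those of the $(m-1)$-skeleton by attaching one copy of $A$ along $C_\bullet(\partial\Delta^m)$ for each $y$. Hence this defines a chain map, and it is natural.

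2.~Every point of $\|Y\|$ is joined to a vertex, and every path between vertices is homotopic to an edge path. So restriction is fully faithful.

Let $\rho$ be a projective representation. It defines a representation of the fundamental groupoid of the 1-skeleton $Y^1$, with the vertices as basepoints. On $\pi_2(\|Y\|,Y^1,y)$ consider the two maps
$$h\mapsto\rho(\partial h),\qquad h\mapsto\ee\Big(\int h^*(\alpha\circ r)\Big)\,\id.$$
The second is well defined, because $\alpha\circ r$ is a cocycle and vanishes on $Y^1$ by (P2). Both are homomorphisms. The group is generated by the 2-simplexes of $Y$, joined to $y$ by edge paths, and on these the two maps agree by the definition of a projective representation. Hence $\rho$ satisfies \eqref{eq:rel} for all homotopies between edge paths. It therefore defines a linear functor on the full subcategory of $\A(\|Y\|,\alpha\circ r)$ on the vertices. This subcategory is equivalent to the whole category, so restriction is essentially surjective.\qed

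\end{document}
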